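# Beyond the Adiabatic Invariant: Sound Dressing and the Full Instability Spectrum of Ring and Shell Dark Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landau dynamics predicts that the spectrum of a trapped ring or shell dark soliton tends, at large chemical potential μ, to the union of the sound modes and the undulation (Kelvin) modes. We prove this from the Gross–Pitaevskii equation in each angular sector, for a general class of radial traps, and obtain the 1/μ correction to both families in closed form. At resonance the two families produce an oscillatory instability with rate of order $\mu^{-1/2}$, which the adiabatic theory misses. We also give the growth rates uniformly in the angular momentum, up to a sharp cutoff. For parabolic traps this identifies every unstable mode of the ring and of the shell.

*Introduction.* Dark solitons in two or three dimensions are unstable to transverse bending [1]. In a trapped condensate they can close into a ring dark soliton (RDS) [2] or a spherical shell soliton (SSS) [3]. Their radial motion can be described by treating the soliton energy as an adiabatic invariant [3–5]. Kevrekidis, Wang, Carretero-González and Frantzeskakis [6] extended this idea to undulating filaments. They predicted the Kelvin frequencies and proposed that these, together with the sound modes of Ref. [7], form the Bogolyubov–de Gennes (BdG) spectrum in the Thomas–Fermi (TF) limit.

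That prediction agrees with numerics, but it rests on an assumed invariant. It is of leading order only, leaves the filament uncoupled from sound, and makes arbitrarily short waves unstable.

Later work applied the method to other structures [8] and developed a variational alternative [9]. Gaidoukov and Anglin [10] used matched asymptotics to obtain higher orders in the wave number, including a dressing by sound, for a flat soliton on a uniform background. Sallatti *et al.* [11] counted unstable modes and found their thresholds for a soliton on the surface of a sphere. Rigorous TF asymptotics are available for ground states [12] and for the profiles of 1D excited states [13]. To our knowledge, the spectra of Ref. [6] have been neither proved nor carried to the next order.

Here we do both, and we extend the growth rates to all angular momenta. We state the general results first and then apply them in 2D and 3D. The proofs are in the Appendix.

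*Background and Spectrum of Radial Dark Solitons.* In dimension $d\ge2$ we consider

$$i\varepsilon u_t=-\tfrac{\varepsilon^2}{2}\Delta u+(|u|^2-\rho)u,\qquad \rho=1-V(r).\tag{1}$$

A parabolic trap of frequency Ω corresponds to $V=r^2/2$ and $\varepsilon=\Omega/\mu$, with lengths in units of $\sqrt\mu/\Omega$ and frequencies in units of Ω. Throughout, $\kappa$ and $C$ denote positive constants independent of ε. We assume that:

- $V$ is smooth and radial, with $V\ge\kappa r^2$ for large $r$;
- $\rho>0$ for $r<r_*$, $\rho<0$ for $r>r_*$, and $\rho'(r_*)<0$.

Let $R\in(0,r_*)$ be a critical point of the filament energy $E(r)=r^{d-1}\rho^{3/2}$, and let $c=\sqrt{\rho(R)}$. For angular momentum ℓ, put $\nu=\ell(\ell+d-2)$. The squared Kelvin frequency of Landau dynamics is

$$z_\ell=-\frac{c^2}{3}\Big[(\ln E)''(R)+\frac{\nu}{R^2}\Big].\tag{2}$$

We assume the nondegeneracy condition $z_\ell\ne0$ for all ℓ.

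Let $U$ be any family of real, radial, finite-energy stationary states with a single zero $R_\varepsilon\to R$. Appendix I shows that such states exist and that $R_\varepsilon=R+O(\varepsilon^2)$. Their BdG problem for $z=\omega^2$ is

$$L_+L_-b=\varepsilon^2zb,\qquad L_-=-\tfrac{\varepsilon^2}{2}\Delta_\ell+U^2-\rho,\qquad L_+=L_-+2U^2,\tag{3}$$

where $\Delta_\ell=\partial_r^2+(d-1)r^{-1}\partial_r-\nu r^{-2}$. An eigenvalue is unstable if $z\notin[0,\infty)$. Norms and the bilinear pairing $(\cdot,\cdot)$ refer to $L^2(r^{d-1}dr)$.

Sound is described by the operator [7]

$$S\phi=-r^{1-d}(r^{d-1}\rho\phi')'+\nu\rho\,r^{-2}\phi$$

on finite-energy functions on $(0,r_*)$. Its spectrum is discrete and simple. Let $\phi_-$ and $\phi_+$ solve $S\phi=z\phi$ and be regular at $0$ and at $r_*$, respectively. The response of the condensate to the filament is

$$\Sigma_\ell(z)=\frac{(\rho\phi_-)'\,(\rho\phi_+)'}{c^5\,(\phi_+\phi_-'-\phi_-\phi_+')}\bigg|_{r=R}.\tag{4}$$

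For an eigenvalue ζ of $S$ with normalized eigenfunction φ, we define, again at $r=R$,

$$\beta=\frac{R^{d-1}}{c}\Big[2c^2\phi'^2+\Big(\zeta-\frac{2c^2\nu}{R^2}\Big)\phi^2\Big],\qquad \gamma^2=\frac{R^{d-1}}{c^3}\big[(\rho\phi)'\big]^2 .\tag{5}$$

**Theorem 1.** *Fix ℓ. As $\varepsilon\to0$, the eigenvalues of (3) converge on bounded subsets of $\mathbb C$, with algebraic multiplicity, to the eigenvalues of $S$ together with $z_\ell$. Moreover:*

*(a) If $z_\ell\notin\operatorname{spec}S$, the Kelvin eigenvalue is*
$$\omega^2=z_\ell\,[1+\varepsilon\,\Sigma_\ell(z_\ell)]+o(\varepsilon).\tag{6}$$

*(b) Each sound eigenvalue $\zeta\ne z_\ell$ becomes*
$$\omega^2=\zeta+\varepsilon\Big[\beta-\frac{\zeta\gamma^2}{\zeta-z_\ell}\Big]+o(\varepsilon).\tag{7}$$

*(c) If $z_\ell=\zeta$ and $\gamma\neq0$, the two modes form an unstable quartet*
$$\omega=\pm\sqrt\zeta\pm\tfrac i2\gamma\sqrt\varepsilon+o(\sqrt\varepsilon).\tag{8}$$

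Large ℓ involves the planar problem of Ref. [1]. On the line, put

$$\mathcal L_-=-\tfrac12\partial_s^2-\operatorname{sech}^2s+\tfrac12k^2,\qquad \mathcal L_+=\mathcal L_-+2\tanh^2s .$$

For $0<k<1$, $\mathcal L_+$ is positive and $\mathcal L_-$ has one negative eigenvalue. Hence $\mathcal L_+\mathcal L_-$ has exactly one negative eigenvalue, $-\Gamma(k)^2$. The function $\Theta(k)=3\Gamma(k)^2/k^2$ is continuous, with limits $1$ at $k=0$ and $0$ at $k=1$.

**Theorem 2.** *There is a cutoff $\nu_c=c^2R^2\varepsilon^{-2}+O(1)$ such that, for small ε, the following holds for all ℓ simultaneously.*

*(a) There is no unstable eigenvalue if $\nu\ge\nu_c$, or if $z_\ell>0$ and $z_\ell\notin\operatorname{spec}S$.*

*(b) If $z_\ell<0$ and $\nu<\nu_c$, there is exactly one unstable eigenvalue. It is simple and negative, and*
$$\omega^2=z_\ell\;\Theta\big(\sqrt{\nu/\nu_c}\,\big)\,[1+o(1)],\tag{9}$$
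*where $o(1)$ is uniform in ℓ.*

The adiabatic growth rate is therefore correct for $\ell=o(1/\varepsilon)$. The fastest mode lies beyond this range, and its rate is $[c^2\max\Gamma+o(1)]/\varepsilon$.

*A 2D Application: the Ring Dark Soliton.* For $V=r^2/2$, set $x=r^2/2$. In any dimension,

$$\phi_-=r^\ell\,{}_2F_1(a_+,a_-;\ell+\tfrac d2;x),\qquad \phi_+=r^\ell\,{}_2F_1(a_+,a_-;1;1-x),\tag{10}$$

with $a_++a_-=\ell+d/2$ and $a_+a_-=(\ell-z)/2$. The sound eigenvalues are the integers $\ell+j(2j+2\ell+d)$, $j\ge0$.

For the ring, write $\ell=n$. Then $R^2=1/2$, $c^2=3/4$ and $z_n=4/3-n^2/2$, as in Ref. [6]. Since $z_n$ is never an integer, there is no resonance. At large μ the unstable azimuthal numbers are exactly those with

$$n\ge2,\qquad n^2<\nu_c=\frac{3\mu^2}{8\Omega^2}+O(1).$$

The threshold of mode $n$ is thus $\mu/\Omega=\sqrt{8/3}\,n+O(1/n)$.

Summing the series (10) gives $\Sigma_0(z_0)\approx1.38$ and $\Sigma_2(z_2)\approx-1.54$. Sound therefore speeds up the radial oscillation and slows the quadrupolar instability. For the surface modes $\phi\propto r^n$, Eq. (7) becomes

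$$\omega^2=n\Big[1-2\sqrt6\,\frac{(n^2-1)(n-2)}{4^n(3n^2+6n-8)}\,\frac\Omega\mu\Big]+o(\Omega/\mu).$$

Two exact symmetries test the result. The shift vanishes for $n=1$, as Kohn's theorem requires. For the breathing mode, $\zeta=4$ and $\phi\propto1-r^2$, the two terms in the bracket of Eq. (7) also cancel, as 2D scale invariance requires.

Resonance occurs in traps that are arbitrarily $C^1$-close to the parabolic one. Add $m(r-R)^2\theta((r-R)/\delta)$ to $V$, where θ is a cutoff equal to 1 near 0. This preserves $R$ and $c$, and gives $z_1=5/6+m$. As $\delta\to0$, the dipolar sound mode tends to $\zeta=1$, $\phi\propto r$, for which $\gamma\neq0$. By continuity, for small δ some $m$ near $1/6$ gives exact resonance. The dipole sector is then unstable by Eq. (8), although all its limiting frequencies are real.

*A 3D Application: the Spherical Shell Soliton.* Now $R^2=4/5$, $c^2=3/5$ and $z_\ell=5/3-\ell(\ell+1)/4$, which again is never an integer. The unstable sectors are exactly those with

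$$\ell\ge3,\qquad \ell(\ell+1)<\nu_c=\frac{12\mu^2}{25\Omega^2}+O(1).$$

Each has degeneracy $2\ell+1$, so the number of growing modes is asymptotic to $\frac{12}{25}(\mu/\Omega)^2$. Dropping the $O(1)$ term places the first two thresholds at $\mu/\Omega=5.00$ and $6.45$. The values computed in Ref. [3] are $4.85$ and $6.25$, so the formula is useful even at moderate μ.

The lowest unstable mode has $\Sigma_3(z_3)\approx-2.19$. The surface modes obey

$$\omega^2=\ell\Big[1-\sqrt{\tfrac3{10}}\Big(\frac25\Big)^{\ell}\frac{(2\ell+3)(\ell-1)(7\ell-4)}{3\ell^2+15\ell-20}\,\frac\Omega\mu\Big]+o(\Omega/\mu),$$

and the Kohn mode is again unshifted.

*Conclusions & Future Work.* The Landau spectra of the ring and the shell are the leading terms of expansions that follow from the Gross–Pitaevskii equation. At the next order, the filament's displacement couples to sound through the single quantity $(\rho\phi)'(R)$. At large angular momentum, the planar factor Θ cuts the instability off.

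Our results concern the linear spectrum in radial traps. They do not justify the nonlinear filament equations of Ref. [6]. Natural next cases are filaments without radial symmetry, where long and short waves no longer separate into sectors, and filaments that reach the edge of the cloud.

## APPENDIX

### I. Derivation of the Stationary Profile

**Ground state.** Minimizing the energy gives, for small ε, a positive stationary state η. It does the same in a ball or its exterior with a Dirichlet condition. These positive solutions are unique by the argument of Ref. [14].

Put $W=\varepsilon^{2/3}+|\rho|$ and $r_0=r_*+\varepsilon^{2/3}$. We need the following estimates, which are of a familiar type [12]:

$$\begin{aligned}&\kappa W\le\eta^2\le CW,\qquad |\eta^2-\rho|\le C\varepsilon^2W^{-2}&&(r\le r_0),\\ &(r^{d-1}\eta^2)'\le-\kappa\varepsilon^{-2/3}r^{d-1}\eta^2&&(r\ge r_0).\end{aligned}\tag{11}$$

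To prove them, let $x=r_*-r$.

- *Lower bound.* On a ball of radius $x/2$ about the point, the first Dirichlet eigenfunction with squared amplitude at most $\kappa x-C\varepsilon^2/x^2$ is a subsolution. This gives the bound for $x\ge C\varepsilon^{2/3}$.
- *Upper bound.* On a ball $|y|<l=\varepsilon^{2/3}$ about the point, $\sqrt{\max\rho_+}+C\varepsilon l/(l^2-|y|^2)$ is a supersolution. Harnack's inequality then extends the lower bound to $r_0$.
- *Error.* The function $v=\eta-\sqrt\rho$ solves $-\frac{\varepsilon^2}2\Delta v+\eta(\eta+\sqrt\rho)v=\frac{\varepsilon^2}2\Delta\sqrt\rho$. For $x\ge\varepsilon^{2/3}$, the maximum principle on the first ball gives $|v|\le C\varepsilon^2x^{-5/2}$. For $|x|\le\varepsilon^{2/3}$ the upper bound suffices.
- *Decay.* Beyond $r_0$, the square-integrable function $y=r^{(d-1)/2}\eta$ satisfies $y''\ge\kappa\varepsilon^{-4/3}y$.

Differentiating the equation for $v$ and repeating the argument gives $\eta^2=\rho+O(\varepsilon^2)$, with all derivatives, on compact subsets of $\{r<r_*\}$. We also have $\|\eta'\|^2=2\varepsilon^{-2}(\eta^2,\rho-\eta^2)\le C|\ln\varepsilon|$. Harnack's inequality gives $|\eta'/\eta|\le C/\varepsilon$ on bounded sets.

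**Soliton.** We divide by the ground state, as in Ref. [15], and write $U=\eta w$ with $w<0$ inside the node. Then

$$(r^{d-1}\eta^2w')'=-2\varepsilon^{-2}r^{d-1}\eta^4(1-w^2)w .\tag{12}$$

The flux $r^{d-1}\eta^2w'$ vanishes at $0$ and at $\infty$. If $|w|$ reached 1, the flux would be positive there and would keep growing away from the node, which is impossible. Hence $|w|<1$, and then $w'>0$.

Let $I$ be a fixed small interval about $R$, and set

$$\xi=\int_{R_\varepsilon}^r\eta\,dr,\qquad s=\xi/\varepsilon,\qquad h(\xi)=\partial_\xi\ln(r^{d-1}\eta^3).$$

Equation (12) becomes exactly

$$w_{ss}+\varepsilon h(\varepsilon s)w_s+2(1-w^2)w=0.\tag{13}$$

This is a weighted Allen–Cahn equation, whose layers are known to lie near minimal surfaces (cf. Ref. [16]).

The subsolution above, on balls of radius $C\varepsilon$ next to the node, shows that $|w|$ is close to 1 for $|s|\ge s_0$, with $s_0$ fixed and large. Comparison with exponentials on a slightly larger interval gives $1-|w|+w_s\le Ce^{-3|s|/2}$ on $I$. Outside $I$, monotonicity and Eqs. (11)–(12) show that $1-w^2$ and $w'$ are $O(e^{-\kappa/\varepsilon})$. We omit such exponentially small terms below.

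The defect $\delta=w_s-(1-w^2)$ obeys $\delta_s=2w\delta-\varepsilon hw_s$. If $s_\pm$ are the ends of $I$, then

$$\delta(s)=\varepsilon\int_s^{s_\pm}e^{-2\int_s^tw}\,h(\varepsilon t)\,w_s(t)\,dt\qquad(\pm s>0).\tag{14}$$

Moreover, $(w-\tanh s)_s=-(w+\tanh s)(w-\tanh s)+\delta$. Thus δ and $w-\tanh s$ are $O(\varepsilon e^{-|s|})$, and

$$w_s(0+)-w_s(0-)=\varepsilon\int_{s_-}^{s_+}e^{-2\int_0^tw}h(\varepsilon t)w_s\,dt=\varepsilon\big[\tfrac43h(0)+O(\varepsilon)\big].\tag{15}$$

So far we have used the equation on each side of the node separately. The estimates therefore apply to the two Dirichlet solutions glued at any radius near $R$, as in Nehari's method [17]. By uniqueness, these depend continuously on that radius. Since $(\ln E)''(R)\ne0$, the jump (15) changes sign as the radius crosses any fixed small neighborhood of $R$. This proves existence.

For a true solution the jump vanishes, so $h(0)=O(\varepsilon)$. Equation (14) then improves to

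$$|\delta|+|w-\tanh s|+|w_s-\operatorname{sech}^2s|\le C\varepsilon^2e^{-|s|}\quad\text{on }I.\tag{16}$$

The weight multiplying $h$ in (15) is now even up to $O(\varepsilon^2)$. Hence $h(0)=O(\varepsilon^2)$ and $R_\varepsilon=R+O(\varepsilon^2)$.

### II. Separation of the Filament Mode from Sound

In Sections II–IV, ℓ is fixed. Define $Df=-\Delta_\ell f-2(\eta'/\eta)f'$. Then

$$L_-(\eta f)=\eta\big[\tfrac{\varepsilon^2}2Df-\eta^2(1-w^2)f\big].\tag{17}$$

**The filament mode.** Differentiating Eq. (13) gives the exact identity

$$L_+(\eta w_s)=\tfrac{\varepsilon^2}2\big(\eta^2h_\xi+\nu r^{-2}\big)\eta w_s.\tag{18}$$

At $R_\varepsilon$ the factor in parentheses equals $-3z_\ell/c^2+O(\varepsilon^2)$. Let χ be a cutoff supported in $I$ and equal to 1 near $R$, and put $\Psi=\chi\eta w_s$. We claim that for all $\nu\ge0$ and real $f$,

$$(f,L_+f)\ge\kappa\|W^{1/2}f\|^2-C\,(f,\Psi)^2/\|\Psi\|^2 .\tag{19}$$

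To see this, use a quadratic partition of unity at distance $\sqrt\varepsilon$ from the node. The localization error is $O(\varepsilon)=o(W)$.

On the inner piece, the form is a small perturbation of that of $c^2(-\frac12\partial_s^2+2-3\operatorname{sech}^2s)$. This operator has kernel spanned by $\operatorname{sech}^2s$ and a gap above it.

On the outer piece, $3w^2-1\ge1$. The operator $-\frac{\varepsilon^2}2\Delta_\ell+\eta^2-\rho$ is bounded below both by $0$ and by $-\rho$. So $L_+\ge\eta^2-t\rho$ there for any $t\in[0,1]$. By (11), this is at least $\kappa W$ for small fixed $t$. This proves (19).

By (18) and (19), $L_+$ has one eigenvalue $\lambda=O(\varepsilon^2)$, and all others exceed $\kappa\varepsilon^{2/3}$. Let $P$ be the spectral projection for λ, and put $\psi=P\Psi$ and $G=L_+^{-1}(1-P)$.

The gap gives $\|\Psi-\psi\|\le C\varepsilon^{4/3}\|\Psi\|$. Then (19) yields $L_+\ge\kappa W$ on $\psi^\perp$, so $W^{1/2}GW^{1/2}$ is uniformly bounded. Since $\Psi-\psi=GL_+\Psi$,

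$$\|W^{1/2}(\Psi-\psi)\|=O(\varepsilon^{5/2}).\tag{20}$$

We now use $\lambda\|\psi\|^2=(\psi,L_+\Psi)$, Eqs. (16), (18) and (20), and the evenness of $\operatorname{sech}^2s$. They give

$$\lambda\simeq-\frac{3\varepsilon^2z_\ell}{2c^2},\qquad\|\psi\|^2\simeq\tfrac43\varepsilon cR^{d-1},\qquad(\psi,\chi/\eta)\simeq\frac{2\varepsilon R^{d-1}}c,\tag{21}$$

each with relative error $o(\varepsilon)$.

Introduce

$$v=W^{-1/2}b,\quad p=W^{1/2}\psi,\quad A=2\varepsilon^{-2}W^{1/2}L_-W^{1/2},\quad B=2W^{1/2}GW^{1/2}.$$

Here $A$ is self-adjoint with compact resolvent, and $0\le B\le C$. The BdG problem becomes

$$(A-zB)v=\frac{2z}{\lambda\|\psi\|^2}\,(p,v)\,p.\tag{22}$$

For smooth $f$ supported in $(0,r_*)\setminus\{R\}$, we have $L_+f\to2\rho f$ and $W^{1/2}Pf\to0$. By density, $Bf\to f$ for every $f\in L^2$ supported in $[0,r_*]$.

**The sound modes.** Let $\sigma=\operatorname{sgn}(r-R)$. Limit functions on $(0,r_*)$ are extended by zero.

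**Lemma.** *Suppose $(A-z_\varepsilon B)v=F_\varepsilon$, with $\|v\|\le C$, $z_\varepsilon\to z$ and $F_\varepsilon\to F$ in $L^2$. Along a subsequence, $v\to\sigma\phi$ in $L^2$ and $b-U\phi\to0$ locally uniformly in $(0,r_*)$, where $(S-z)\phi=\sigma F$.*

*Proof.* Note that $Av$ is bounded. We first cross the node.

Let $L_-^0$ denote $L_-$ at $\nu=0$, so that $L_-^0U=0$. Let $Y$ be the second solution with $Y'(R_\varepsilon)=0$ and $r^{d-1}(UY'-U'Y)=1$. Then $Y=O(\varepsilon)$ for $|s|\le1$. For $|s|\ge1$, the derivative $(Y/U)'=r^{1-d}U^{-2}$ is locally bounded. Hence, locally uniformly,

$$Y-Uy\to0,\qquad y=\int_R^r\frac{dt}{t^{d-1}\rho}.$$

Variation of parameters gives $b=mU+jY$, where

$$m'=-r^{d-1}Yq,\qquad j'=r^{d-1}Uq,\qquad q=\nu r^{-2}b-W^{-1/2}Av .$$

Both $q$ and $b$ are locally bounded in $L^2$, and $U,Y$ have independent limits. So $m$ and $j$ are locally bounded in $H^1$ and converge locally uniformly along a subsequence. In the limit, $\phi=m+jy$ satisfies $j=r^{d-1}\rho\phi'$. It solves $S\phi=\sigma\lim Av$ on all of $(0,r_*)$, where the limit is weak.

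We next control the ends. Put $\varphi=b/U$, multiply the equation by $\bar b$, and integrate outside $I$. The boundary terms $j\bar\varphi$ are bounded, so

$$\int_{r\notin I}U^2\big(|\varphi'|^2+\nu r^{-2}|\varphi|^2\big)r^{d-1}dr\le C.$$

This gives compactness near the origin and shows that φ has finite energy. Beyond the outer end $r_1$ of $I$, it also gives $|\varphi|^2\le C(1+\int_{r_1}^rt^{1-d}\eta^{-2}dt)$. By (11),

$$r^{d-1}|v|^2\le\begin{cases}C(1+|\ln W|),&r_1\le r\le r_0,\\ C\varepsilon^{2/3}|\ln\varepsilon|/W,&r\ge r_0.\end{cases}$$

No mass can therefore accumulate at or beyond the edge, and $v\to\sigma\phi$ strongly. Then $Bv\to\sigma\phi$, which identifies the limit equation. ∎

The Lemma has two consequences.

First, on compact sets disjoint from $\operatorname{spec}S$, the inverse $\mathcal R(z)=(A-zB)^{-1}$ exists and is uniformly bounded. Otherwise, unit vectors with $F_\varepsilon\to0$ would converge to an eigenfunction. Applying the Lemma again gives

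$$\mathcal R(z)\to\sigma(S-z)^{-1}\sigma\quad\text{strongly, locally uniformly in }z.\tag{23}$$

Second, each $\zeta\in\operatorname{spec}S$ attracts exactly one eigenvalue $\zeta_\varepsilon$ of the pencil $A-zB$. There is at least one, since otherwise the integral of $\mathcal R$ around ζ would vanish, contradicting (23). Unit eigenvectors converge to multiples of σφ, so $(\bar v,Bv)\to1$. The eigenvalues are therefore real and have no Jordan chains. Two independent eigenvectors could be chosen $B$-orthogonal, which their limits forbid.

### III. Derivation of the Characteristic Equation

Let $f$ be supported in $I$ and converge in $C^2$ to $f_0$. Put $v_f=W^{-1/2}\eta f$. By Eq. (17),

$$(A-zB)v_f=-2\varepsilon^{-2}W^{1/2}\eta^3(1-w^2)f+F_f,\qquad F_f\to(S-z)f_0\ \text{ in }L^2.\tag{24}$$

If Φ solves $S\Phi=z\Phi$ on each side of $R$, Green's formula gives

$$(\sigma\Phi,(S-z)f_0)=R^{d-1}c^2\sum_\pm(\Phi f_0'-\Phi'f_0)(R\pm).\tag{25}$$

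Choose $f=\chi/\eta^2$. By (16), (20) and (24),

$$2\varepsilon^{-2}p=F-(A-zB)v_f,\qquad\|F-F_f\|=O(\varepsilon^{1/2}).$$

Using this twice, we obtain

$$2\varepsilon^{-2}\mathcal Rp=\mathcal RF-v_f,\qquad 2\varepsilon^{-2}(p,\mathcal Rp)=-(\psi,\chi/\eta)+\tfrac{\varepsilon^2}2(\mathcal RF-v_f,F).\tag{26}$$

By (23), $\mathcal RF-v_f\to\sigma\Phi$, where

$$\Phi=(S-z)^{-1}\sigma(S-z)f_0-\sigma f_0,\qquad f_0=\chi/\rho .$$

On the two sides of $R$, Φ is a multiple of $\phi_\pm$. At $R$, the function ρΦ jumps by $-2$, while $(\rho\Phi)'$ is continuous. These two conditions give $(\rho\Phi)'(R)=-2c\,\Sigma_\ell(z)$. Since $\Phi f_0'-\Phi'f_0=-(\rho\Phi)'/c^4$ at $R$, Eq. (25) yields

$$(\mathcal RF-v_f,F)\to4R^{d-1}\Sigma_\ell(z)/c.$$

The rank-one problem (22) has determinant $\mathcal D(z)=1-2z(p,\mathcal Rp)/(\lambda\|\psi\|^2)$. Inserting (21) and (26), we find

$$-z_\ell\,\mathcal D(z)=z-z_\ell-\varepsilon z\,\Sigma^\varepsilon(z),\tag{27}$$

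where $\Sigma^\varepsilon\to\Sigma_\ell$ locally uniformly off $\operatorname{spec}S$.

The multiplicity of a point as an eigenvalue of (22) equals its multiplicity for $A-zB$ plus the order of $\mathcal D$ there, with poles counted negatively [18]. Near ζ, the eigenvalues are thus the zeros of $(z-\zeta_\varepsilon)\mathcal D(z)$. Elsewhere they are the zeros of $\mathcal D$. Rouché's theorem now gives the convergence statement of Theorem 1, and (27) gives Eq. (6).

The Green function of $S-z$ is $\phi_-(r_<)\phi_+(r_>)$ divided by $R^{d-1}c^2(\phi_+\phi_-'-\phi_-\phi_+')(R)$. Its principal part at ζ is $\phi(r)\phi(r')/(\zeta-z)$, so that of $\Sigma_\ell$ is $\gamma^2/(\zeta-z)$. The function $(z-\zeta_\varepsilon)\Sigma^\varepsilon$ is analytic near ζ and converges there by the maximum principle. Eigenvalues tending to ζ therefore satisfy

$$(z-\zeta_\varepsilon)(z-z_\ell)=-\varepsilon\,[\zeta\gamma^2+o(1)].\tag{28}$$

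Equations (7) and (8) follow once we show that $\zeta_\varepsilon=\zeta+\varepsilon\beta+o(\varepsilon)$.

### IV. Derivation of the Sound Shift

If $\zeta=0$, then $\ell=0$ and $\beta=0$. In this case $\zeta_\varepsilon=0$ exactly, because $L_-^0U=0$.

Let $\zeta>0$. Iterating the identity $r^{d-1}\rho\phi'=\int_r^{r_*}(\zeta-\nu\rho/t^2)\phi\,t^{d-1}dt$ shows that φ is smooth up to $r_*$. To build a trial function, we continue φ smoothly past $r_*$ with compact support, and set

$$\alpha=\frac{D\phi}{2\zeta},\qquad M=\tfrac{\varepsilon^2}2D+2\eta^2,\qquad N=M\alpha-\phi .$$

On compact subsets of $\{r<r_*\}$, we have $\alpha\to\phi/(2\rho)$ and $N=O(\varepsilon^2)$.

**The edge.** Write $\tau=\eta'/\eta$. Away from the origin, the equation for η and its derivative give

$$\varepsilon^2(\tau'+\tau^2)=2(\eta^2-\rho)+O(\varepsilon^2|\tau|),\qquad M\tau=\rho'+O(\varepsilon^2|\tau|).$$

The product rule then gives $M(\tau\phi')=\rho'\phi'-\varepsilon^2(\tau'+\tau^2)\phi''+O(\varepsilon^2|\tau|)$. Now $D\phi=-\Delta_\ell\phi-2\tau\phi'$, and $-\rho\Delta_\ell\phi-\rho'\phi'-\zeta\phi$ is zero for $r\le r_*$ and $O(|\rho|)$ beyond. Therefore

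$$|N|\le C\big[\,|\eta^2-\rho|+\varepsilon^2(1+|\tau|)\big].$$

By (11) and the bound on $\|\eta'\|$, the function $\varepsilon^{-1}W^{-1/2}UN$ is bounded in $L^2$. It tends to zero locally in $\{r<r_*\}$, and hence weakly on that set.

**The core.** Equations (12) and (17) give

$$\begin{aligned}L_-(U\phi)&=\varepsilon^2(\zeta U\alpha-\eta w'\phi'),\\ L_+(U\alpha)&=U(\phi+N)-2\eta^3w(1-w^2)\alpha-\varepsilon^2\eta w'\alpha'.\end{aligned}$$

Let $O_2$ denote an error measured in $L^2$. By (13) and (18),

$$L_+(\alpha s\Psi)=2\eta^3w(1-w^2)\alpha+O_2(\varepsilon^{3/2}).$$

So $\tilde a=\alpha(U+s\Psi)$ satisfies $L_+\tilde a=U(\phi+N)+O_2(\varepsilon^{3/2})$. By parity and (20), $(\psi,\tilde a)=O(\varepsilon^2)$. Applying $G$, we obtain

$$W^{1/2}G(U\phi)=W^{1/2}[\tilde a-G(UN)]+O_2(\varepsilon^{3/2}).$$

Take $f=\chi\phi'/\eta$ and $\tilde v=W^{-1/2}U\phi-\varepsilon v_f$. This trial function is modeled on the classical Darboux map $\tanh s-\partial_s$. By (16) and (24), the terms of size $\varepsilon^{-1}$ cancel, leaving

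$$(A-\zeta B)\tilde v=-2\zeta W^{1/2}\alpha s\Psi-\varepsilon F_f+\zeta BW^{-1/2}UN+O_2(\varepsilon^{3/2}).$$

Pair this with the unit eigenvector $v$ of $\zeta_\varepsilon$, which tends to σφ on $(0,r_*)$ and to zero outside. The left side gives $(\zeta_\varepsilon-\zeta)(1+o(1))$. Up to $o(\varepsilon)$, the three terms on the right contribute as follows.

- The first gives $-\varepsilon R^{d-1}\zeta\phi(R)^2/c$. Here we use the uniform convergence in the Lemma and $\int s\tanh s\operatorname{sech}^2s\,ds=1$.
- The second gives $-2\varepsilon R^{d-1}c^2(\phi f_0'-\phi'f_0)(R)$, by (25). At $R$ we have $f_0=\phi'/c$. The equations $S\phi=\zeta\phi$ and $E'(R)=0$ give $f_0'=(\nu/R^2-\zeta/c^2)\phi/c$.
- The third gives zero, since $Bv$ converges strongly to a function supported in $[0,r_*]$.

The sum is $\varepsilon\beta$. This completes the proof of Theorem 1. ∎

### V. Derivation of the Cutoff and the Uniform Growth Rate

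**Cutoff.** Since $U$ has one zero, Sturm's theorem shows that $L_-^0$ has exactly one negative direction. The same holds for $rL_-^0r$. Call its negative eigenvalue $-\varepsilon^2\nu_c/2$ and its eigenfunction $b_c/r$. Then $L_-$ has one negative direction for $\nu<\nu_c$ and none for $\nu\ge\nu_c$.

At $\nu=c^2R^2/\varepsilon^2$, Eqs. (16) and (17) give

$$2\eta^{-3}L_-(\eta f)=\big(-\partial_s^2+1-2\operatorname{sech}^2s+\varepsilon C_1s\big)f+O\big(\varepsilon^2(1+s^2)(|f|+|f_s|)\big)$$

for a constant $C_1$. The leading operator has kernel spanned by $\operatorname{sech}s$, which is orthogonal to $s\operatorname{sech}s$. So there is an exponentially decaying $f_1$ such that $f=\chi(\operatorname{sech}s+\varepsilon f_1)$ has relative residual $O(\varepsilon^2)$.

The rest of the spectrum of $rL_-^0r$ is nonnegative. The spectral theorem therefore gives $\varepsilon^2\nu_c=c^2R^2+O(\varepsilon^2)$. After normalization, it also gives $\|(b_c-\chi\eta\operatorname{sech}s)/r\|=o(\sqrt\varepsilon)$.

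**Sectors with $z_\ell>0$.** There are finitely many, and in each of them $\lambda<0$. Without resonance, the Kelvin eigenvalue is simple, real and positive. By (26), its eigenvector $v=2\varepsilon^{-2}\mathcal Rp$ is bounded, and $|(p,v)|\ge\kappa\varepsilon$. Hence

$$2(b,L_+^{-1}b)=(v,Bv)+\frac{2(p,v)^2}{\lambda\|\psi\|^2}<0,$$

and so $(b,L_-b)<0$ as well.

The forms of $L_+^{-1}$ and $L_-$ each have just one negative direction. An eigenvector $b_1$ with a different eigenvalue is orthogonal to $b$ in both forms. Thus $(\bar b_1,L_+^{-1}b_1)>0$ and $(\bar b_1,L_-b_1)\ge0$, so its eigenvalue lies in $[0,\infty)$.

**Sectors with $z_\ell<0$.** In the first such sector, $L_+>0$ by (21). The same holds in all higher sectors by monotonicity in ν. The spectrum is then real, with as many negative eigenvalues as $L_-$ has. This proves the counts in Theorem 2.

For $\nu<\nu_c$, the negative eigenvalue satisfies

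$$\Lambda:=-\varepsilon^2z=\max_b\frac{-(b,L_-b)}{(b,L_+^{-1}b)}.\tag{29}$$

Put $k=\sqrt{\nu/\nu_c}$. To prove uniformity in (9), it suffices to treat sequences $\varepsilon\to0$ along which either ℓ is fixed, or $\nu\to\infty$ and $k\to k_0\in[0,1]$. Fixed ℓ is covered by Theorem 1. In the other cases $-\varepsilon^2z_\ell\sim c^4k^2/3$, so we must show that $\Lambda\sim c^4\Gamma(k)^2$.

*Case $k_0=0$.* Equation (18) gives

$$(\Psi,L_+\Psi)\sim\tfrac23\varepsilon R^{d-1}c^3k^2,\qquad\|L_+\Psi\|\le Ck^2\|\Psi\|.$$

For the upper bound, take $g=\chi/\eta$. Then $L_-^0g=-\Psi+q$, where $q$ is supported in $I$ and $\|q\|+\varepsilon\|q'\|=O(\varepsilon^2)$. In particular, $(g,L_-^0g)\sim-2\varepsilon R^{d-1}/c$. The form of $L_-^0$ is nonnegative on vectors that are $L_-^0$-orthogonal to $g$, so

$$-(b,L_-b)\le-(b,L_-^0b)\le\frac{(b,L_-^0g)^2}{|(g,L_-^0g)|}.$$

The Cauchy–Schwarz inequality now gives

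$$\Lambda\le\frac{(L_-^0g,L_+L_-^0g)}{|(g,L_-^0g)|}\sim\frac{c^4k^2}3 .$$

For the lower bound, split any $f$ as $t\Psi+f^\perp$ with $f^\perp\perp\Psi$. By (19),

$$(f,L_+f)\ge(1-Ck^2)\,t^2(\Psi,L_+\Psi)+\kappa\|W^{1/2}f^\perp\|^2.$$

By duality,

$$(b,L_+^{-1}b)\le(1+Ck^2)\frac{(b,\Psi)^2}{(\Psi,L_+\Psi)}+C\|W^{-1/2}b\|^2 .$$

Choose $b=\eta\,\theta(ks)$, with θ a cutoff equal to 1 near 0. Its support has width $O(\nu^{-1/2})$, and

$$(b,L_-b)\sim-2\varepsilon R^{d-1}c^3,\qquad(b,\Psi)\sim2\varepsilon R^{d-1}c,\qquad\|b\|^2=O(\varepsilon/k).$$

Equation (29) gives $\Lambda\ge(1-o(1))\,c^4k^2/3$. The same two tests on the line give the known limit $\Gamma^2\sim k^2/3$ [1], so this case is complete.

*Case $k_0>0$.* At $\nu=0$, both $L_+$ and $L_-+\eta^2(1-w^2)$ are bounded below by $-C\varepsilon^2$ and by $-\rho$. A convex combination of these bounds, with the centrifugal term $\varepsilon^2\nu/(2r^2)\ge\kappa/r^2$ added, shows that both operators are now at least κ.

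Normalize the maximizer by $\|b\|^2=\varepsilon$, and put $a=L_+^{-1}b$. Since $(b,L_-b)<0$,

$$(b,L_+b)\le C\varepsilon,\qquad(b,\eta^2(1-w^2)b)\ge\kappa\varepsilon .$$

The first bound gives $(b,a)\ge\|b\|^4/(b,L_+b)\ge\kappa\varepsilon$, and hence $\Lambda\le C$. We also have $(a,L_+a)\le C\varepsilon$. As functions of $s$ on $I$, both $a$ and $b$ are thus bounded in $H^1$. Along a subsequence they converge locally to $a_0,b_0\in H^1(\mathbb R)$, and $\Lambda\to\Lambda_0\ge0$. The second bound ensures that $b_0\ne0$. At $k=k_0$,

$$c^2\mathcal L_-b_0=-\Lambda_0a_0,\qquad c^2\mathcal L_+a_0=b_0.$$

If $k_0<1$, then $\mathcal L_-$ has no kernel. So $\Lambda_0>0$, and therefore $\Lambda_0=c^4\Gamma(k_0)^2$.

If $k_0=1$, then $\mathcal L_-\ge0$, which forces $\Lambda_0=0$ and $b_0\propto\operatorname{sech}s$. Pairing $L_-b=-\Lambda a$ with $b_c$ gives

$$\tfrac{\varepsilon^2}2(\nu_c-\nu)\,(b_c/r,\,b/r)=\Lambda\,(b_c/r,\,ra).$$

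The energy bounds and $V\ge\kappa r^2$ at infinity give $\|b/r\|+\|ra\|\le C\sqrt\varepsilon$. We may therefore pass to the limit and obtain

$$\frac{\Lambda}{1-k^2}\to\frac{c^4}{\int\operatorname{sech}s\;\mathcal L_+^{-1}\operatorname{sech}s\,ds}\bigg|_{k=1}>0 .$$

The same argument on the line shows that $c^4\Gamma(k)^2/(1-k^2)$ has this limit. This completes the proof of Theorem 2. ∎
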